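# A short proof of Hayes's theorem on sofic $\ell^p$-dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayes defined an $\ell^p$-dimension and a Schatten $p$-dimension for Banach space representations of sofic and $\mathcal R^\omega$-embeddable groups. He proved that they are isomorphism invariants, that they equal $\dim V$ on $\ell^p(\Gamma,V)$ for $1\le p\le2$, and that they extend von Neumann dimension. We give a short proof for the same invariants, in the same generality, using only linear algebra and Chebyshev's inequality. A final section, not needed for this proof, treats $p\ge2$ and shows that the range $1\le p\le2$ is sharp.

## 1. Statement and background

### Definitions

These are the definitions of [H1]. Let $\Gamma$ be a countable group. A *representation* is a separable complex Banach space with a uniformly bounded linear action of $\Gamma$. A *model* $\Sigma$ is a sequence of arbitrary maps $\sigma_i:\Gamma\to\operatorname{Isom}(V_i)$, where $V_i$ is a normed space of finite dimension $N_i\geq 1$.

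For a word $w=(s_1,\dots,s_k)$ in $\Gamma$, put $\bar w=s_1\cdots s_k$ and $\sigma_i(w)=\sigma_i(s_1)\cdots\sigma_i(s_k)$. Extend $\sigma_i$ linearly to $\mathbb C\Gamma$ and entrywise to matrices over $\mathbb C\Gamma$. Finite direct sums carry the $\ell^2$-sum norm, and a linear map is applied to a column of vectors entry by entry. A subspace *$\varepsilon$-contains* a set $A$ if every point of $A$ is at distance less than $\varepsilon$ from it. The least dimension of such a subspace is $d_\varepsilon(A)$.

A *generating sequence* of a representation $X$ is a bounded sequence $S=(x_j)$ such that $\operatorname{span}\Gamma S$ is dense. A *level* is a triple $t=(F,m,\delta)$ with $e\in F\subset\Gamma$ finite, $m\ge1$ and $\delta>0$. It becomes *finer* as $F,m$ increase and $\delta$ decreases. Put $X_t=\operatorname{span}\{gx_j:g\in F^m,\ j\le m\}$. The set $\operatorname{Hom}_i(S,t)$ of *microstates* consists of the linear contractions $T:X_t\to V_i$ such that
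$$\|T(\bar wx_j)-\sigma_i(w)Tx_j\|<\delta$$
for all $j\le m$ and all words $w$ in $F$ of length at most $m$.

A *product norm* is a norm $\rho$ on $\ell^\infty(\mathbb N)$ that makes the coordinates continuous and induces the product topology on the $\|\cdot\|_\infty$-unit ball. Measure sequences $(v_j)$ in $V_i$ by $\rho((\|v_j\|)_j)$, and set
$$\dim_\Sigma(S,\rho)=\sup_{\varepsilon>0}\ \limsup_t\ \limsup_i\ \frac1{N_i}\,d_\varepsilon\{(Tx_1,\dots,Tx_m,0,\dots):T\in\operatorname{Hom}_i(S,t)\}.$$
The lower dimension $\underline{\dim}_\Sigma(S,\rho)$ is defined with lower limits.

Write $\operatorname{tr}$ for the normalized trace and $\|B\|_{\rm HS}=\operatorname{tr}(B^*B)^{1/2}$. An *embedding sequence* consists of maps $u_i:\Gamma\to U(d_i)$, with $d_i\to\infty$, such that
$$\|u_i(gh)-u_i(g)u_i(h)\|_{\rm HS}\to0\ \text{ for all }g,h,\qquad \operatorname{tr}(u_i(h)^*u_i(g))\to0\ \text{ for }g\ne h.$$
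A group with an embedding sequence is *$\mathcal R^\omega$-embeddable*. A *sofic approximation* is an embedding sequence of permutation matrices. The *standard models of exponent $p$* are the following.

- **(A)** A sofic approximation acting on $V_i=\ell^p(d_i)$.
- **(B)** An embedding sequence acting on $V_i=\ell^2(d_i)$, with $p=2$.
- **(C)** An embedding sequence acting by conjugation on the Schatten class $V_i=S^p(d_i)$.

The group acts on $\ell^p(\Gamma\times\mathbb N)$ by left translation, and $\mathbf 1_{g,k}$ denotes a point mass. Let $P$ be the orthogonal projection onto a closed invariant subspace $H\subset\ell^2(\Gamma\times\mathbb N)$. The von Neumann dimension of $H$ is
$$\dim_{L\Gamma}H=\sum_k h_k(e,k),\qquad\text{where } h_k=P\mathbf 1_{e,k}.$$
Since $P$ is a projection, $h_k(e,k)=\|h_k\|_2^2$.

### The theorem

**Theorem** (Hayes [H1, §3, 4.1, 5.9–5.12]).

**(a)** *For every model, $\dim_\Sigma(S,\rho)$ and $\underline{\dim}_\Sigma(S,\rho)$ are independent of $S$ and $\rho$. Denote them by $\dim_\Sigma X$ and $\underline{\dim}_\Sigma X$. If there is a bounded equivariant map $Y\to X$ with dense range, then $\dim_\Sigma X\le\dim_\Sigma Y$ and $\underline{\dim}_\Sigma X\le\underline{\dim}_\Sigma Y$.*

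*Now let $\Sigma$ be a standard model of exponent $p\in[1,2]$.*

**(b)** *If $Y\subset\ell^p(\Gamma\times\mathbb N)$ is a closed invariant subspace and $H$ is its closure in $\ell^2(\Gamma\times\mathbb N)$, then $\underline{\dim}_\Sigma Y\ge\dim_{L\Gamma}H$.*

**(c)** *For finite-dimensional $V$, we have $\underline{\dim}_\Sigma\ell^p(\Gamma,V)=\dim_\Sigma\ell^p(\Gamma,V)=\dim V$.*

**(d)** *If $p=2$, then $\underline{\dim}_\Sigma H=\dim_\Sigma H=\dim_{L\Gamma}H$ for every closed invariant $H\subset\ell^2(\Gamma\times\mathbb N)$.*

In particular, let $\Gamma$ be $\mathcal R^\omega$-embeddable and $\dim V<\dim V'<\infty$. For $1\le p\le2$, no bounded equivariant map $\ell^p(\Gamma,V)\to\ell^p(\Gamma,V')$ has dense range. By duality, for $2\le p<\infty$, no bounded equivariant map in the opposite direction is injective. So the two representations are not isomorphic for any $1\le p<\infty$. This is Hayes's answer to a question of Gromov [Gr, p. 353].

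### Earlier work and what is new

For amenable groups, Voiculescu [V] expressed von Neumann dimension through approximate dimensions, and Gournay [Go] defined an $\ell^p$-dimension. Monod and Petersen [MP] found an obstruction to a well-behaved $\ell^p$-dimension for $p>2$. The only proof of the Theorem I know is that of [H1]. The sequel [H2] builds on it, and the version for equivalence relations [H3] proves invariance by the same method.

The new proof, in Sections 2–4, differs in three ways.

1. For (a), Hayes lifts to a space with the bounded approximation property, introduces filtrations and two auxiliary dimensions, and returns to $X$ by an ultraproduct argument. We perturb one linear map on a finite-dimensional space.

2. For (b), Hayes needs an operator norm bound. He obtains it by decomposing $H$ into cyclic modules and extending $\sigma_i$ to the group von Neumann algebra. We use instead the classical inequality $|\operatorname{Tr}B|^2\le\operatorname{rank}(B)\operatorname{Tr}(B^*B)$, familiar from [A]. It involves only $\ell^2$-norms of coefficients, so plain truncation suffices. One argument covers all three models, without concentration of measure.

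3. For (d), Hayes uses superadditivity and continuity of the dimension. We get the upper bound directly, from the same trace computation as the lower bound.

The microstates used for (b) are Hayes's, and estimating $d_\varepsilon$ by traces goes back to [V]. No result of these papers is assumed.

## 2. Invariance: proof of (a)

Let $\operatorname{Lim}$ stand for $\limsup_i$ or $\liminf_i$, according to which dimension is considered.

**Removing the product norm.** For levels with $m\ge n$, put
$$A_i(S,t,n)=\{(Tx_1,\dots,Tx_n):T\in\operatorname{Hom}_i(S,t)\}\subset V_i^n.$$
These sets decrease as $t$ becomes finer. For every $\rho$, the dimension defined above equals
$$D(S)=\sup_{n,\varepsilon}\ \inf_t\ \operatorname{Lim}\frac{d_\varepsilon(A_i(S,t,n))}{N_i}.\tag{1}$$
Indeed, the first $n$ coordinates are bounded by a constant times $\rho$. So truncating an approximating subspace shows that $D(S)$ is at most the dimension. Conversely, given $\varepsilon$, there are $n$ and $\eta\in(0,1)$ such that $\rho(f)<\varepsilon$ whenever $\|f\|_\infty\le1+\sup_j\|x_j\|$ and $|f(j)|<\eta$ for $j\le n$. Padding with zeros a subspace that $\eta$-contains $A_i(S,t,n)$ gives the reverse inequality.

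The quantity under the supremum in (1) increases as $n$ increases and as $\varepsilon$ decreases.

**Approximate equivariance.** Fix $z\in\operatorname{span}\Gamma S$, a word $w$ and $\eta>0$. At all sufficiently fine levels $t$,
$$\|T(\bar wz)-\sigma_i(w)Tz\|<\eta\quad\text{for all $i$ and all }T\in\operatorname{Hom}_i(S,t).\tag{2}$$
For $z=gx_j$, both terms are within $\delta$ of $\sigma_i(w)\sigma_i(g)Tx_j$. The general case follows by linearity.

**Comparison.** Let $\phi:Y\to X$ be bounded and equivariant with dense range. Let $S=(x_j)$ and $R=(y_k)$ be any generating sequences of $X$ and $Y$. We show that $D(S)\le D(R)$. This proves (a), since the case $\phi=\mathrm{id}$ gives independence of the generating sequence.

Rescale so that $\|\phi\|\le\frac12$. Fix $n$ and $\varepsilon$, and let $x$ be the column $(x_j)_{j\le n}$. By density, there are a column $y=(y_k)_{k\le r}$ and an $n\times r$ matrix $a$ over $\mathbb C\Gamma$ with $\|x-\phi(ay)\|<\varepsilon$. Choose a finite $C>\sup_i\|\sigma_i(a)\|$. Let $t=(F,m,\delta)$ be any level so fine that
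$$\|U(ay)-\sigma_i(a)Uy\|<\varepsilon\quad\text{for all $i$ and all }U\in\operatorname{Hom}_i(R,t).$$

The space $Y_t$ is finite-dimensional and $\operatorname{span}\Gamma S$ is dense. By moving the images of a basis, we can approximate $\phi|_{Y_t}$ in norm by a linear map $\theta:Y_t\to\operatorname{span}\Gamma S$. Take $\theta$ so close to $\phi|_{Y_t}$ that
$$\|\theta\|\le1,\qquad\|x-\theta(ay)\|<\varepsilon,\qquad\|\theta(gy_k)-g\theta(y_k)\|<\delta/2\quad(g\in F^m,\ k\le m).$$
Apply (2) to the vectors $\theta(y_k)$, $k\le m$, with $\eta=\delta/2$. We obtain a level $t'$ such that $T\theta\in\operatorname{Hom}_i(R,t)$ for all $i$ and all $T\in\operatorname{Hom}_i(S,t')$. For these $T$,
$$\|Tx-\sigma_i(a)\,T\theta y\|<2\varepsilon.$$
Hence if $W$ is a subspace that $(\varepsilon/C)$-contains $A_i(R,t,r)$, its image $\sigma_i(a)W$ $3\varepsilon$-contains $A_i(S,t',n)$. Thus
$$d_{3\varepsilon}(A_i(S,t',n))\le d_{\varepsilon/C}(A_i(R,t,r))\quad\text{for every }i.$$
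Since $t$ can be arbitrarily fine, (1) gives $D(S)\le D(R)$. ∎

## 3. Two facts about the standard models

In Sections 3 and 4, $\Sigma$ is a standard model with $1\le p\le2$. Let $|\cdot|$ be the Euclidean norm of the entries of an element of $V_i$. Then $|v|\le\|v\|$, and each $\sigma_i(g)$ is unitary for $|\cdot|$.

The first fact is that for every square matrix $a$ over $\mathbb C\Gamma$,
$$\frac{\operatorname{Tr}\sigma_i(a)}{N_i}\to\sum_ka_{kk}(e),\qquad\frac{\operatorname{Tr}(\sigma_i(a)^*\sigma_i(a))}{N_i}\to\sum_{k,l}\|a_{kl}\|_2^2.\tag{3}$$
In (A) and (B), expand and use the definition of an embedding sequence, which also gives $\|u_i(e)-1\|_{\rm HS}\to0$. In (C), use in addition that conjugation by a unitary $u$ has normalized trace $|\operatorname{tr}u|^2$.

The second fact is that $V_i$ contains a random vector that behaves like a point mass.

**Lemma 1.** *There are random vectors $\xi=\xi_i\in V_i$ with $|\xi|=1$ such that:*

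1. *$\mathbb E\langle B\xi,\xi\rangle=\operatorname{Tr}(B)/N_i$ for every linear operator $B$ on $V_i$;*
2. *for every word $w$, $\|\sigma_i(w)\xi-\sigma_i(\bar w)\xi\|\to0$ in probability;*
3. *for every finite $E\subset\Gamma$, with probability tending to $1$, we have $\|\sigma_i(f)\xi\|\le2\|f\|_p$ for all $f$ supported in $E$.*

*Proof.* In each case the entries of $\xi$ will satisfy $\mathbb E\,\xi(j)\overline{\xi(k)}=\delta_{jk}/N_i$, which is property 1.

(A) Take a uniformly random standard basis vector. For all but $o(d_i)$ indices $j$, we have $u_i(w)j=u_i(\bar w)j$, and the points $u_i(g)j$, $g\in E$, are distinct. This gives 2 and 3.

(B) Take a vector $\zeta$ whose entries are independent and uniform on $\{\pm d_i^{-1/2}\}$. Property 2 follows from
$$\mathbb E|u_i(w)\zeta-u_i(\bar w)\zeta|^2=\|u_i(w)-u_i(\bar w)\|_{\rm HS}^2\to0.$$
For any unitary $u$, the sum
$$\langle u\zeta,\zeta\rangle-\operatorname{tr}u=\sum_{j<k}(u_{jk}+u_{kj})\zeta(j)\zeta(k)$$
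has orthogonal terms, so its second moment is at most $2/d_i$. By Chebyshev's inequality, the Gram matrix of $(u_i(g)\zeta)_{g\in E}$ tends to the identity in probability. So the matrix $J$ with these columns has operator norm tending to $1$ in probability. This gives 3.

(C) Take $\xi=\zeta\zeta'^*$, where $\zeta,\zeta'$ are independent copies of the vector in (B). Property 2 follows from (B), because $\|vv'^*\|_{S^p}=|v|\,|v'|$. For 3, note that $\sigma_i(f)\xi=J\operatorname{diag}(f)J'^*$ has $S^p$-norm at most $\|J\|\,\|J'\|\,\|f\|_p$. ∎

## 4. The computation: proofs of (b), (c) and (d)

Given a finite $E\subset\Gamma$ and a function $y$ on $\Gamma\times\mathbb N$, write $c_ly=\mathbf 1_E\,y(\cdot,l)\in\mathbb C\Gamma$.

### Proof of (b)

We may assume that $\Delta=\underline{\dim}_\Sigma Y$ is finite. We claim that for all $y_1,\dots,y_n\in Y$,
$$\Big|\sum_{k\le n}y_k(e,k)\Big|^2\le\Delta\sum_{k\le n}\|y_k\|_2^2.\tag{4}$$
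This suffices. By continuity, (4) extends to $y_k\in H$. Taking $y_k=h_k$ gives $\sum_{k\le n}\|h_k\|_2^2\le\Delta$ for all $n$, which is (b).

To prove (4), extend $y_1,\dots,y_n$ to a generating sequence $S=(y_j)$ of $Y$. Fix $\varepsilon>0$ and a level $t=(F,m,\delta)$ with $m\ge n$.

*Microstates.* Choose $E\ni e$ so large that
$$\|c_l(gy_j)-g\,c_ly_j\|_p<\delta/2\qquad(g\in F^m,\ j\le m,\ l\le n).$$
For $l\le n$, define $T_l:Y_t\to V_i$ by $T_ly=\frac12\sigma_i(c_ly)\xi$. Then
$$2\big(T_l(\bar wy_j)-\sigma_i(w)T_ly_j\big)=\sigma_i\big(c_l(\bar wy_j)-\bar w\,c_ly_j\big)\xi+\big(\sigma_i(\bar w\,c_ly_j)-\sigma_i(w)\sigma_i(c_ly_j)\big)\xi.$$
Apply property 3 of Lemma 1 to the set $F^mE$. With probability tending to $1$, each $T_l$ is a contraction and the first term on the right has norm less than $\delta$. The second term tends to $0$ in probability, by property 2. Only finitely many $w$ and $j$ are involved. So with probability tending to $1$, all the $T_l$ lie in $\operatorname{Hom}_i(S,t)$.

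*The trace estimate.* Consider the operator $M=(\sigma_i(c_ly_k))_{k,l\le n}$ on $V_i^n$. Let $\xi^{(l)}\in V_i^n$ have $\xi$ in position $l$ and zeros elsewhere, so that $M\xi^{(l)}=2(T_ly_k)_{k\le n}$. Let $Q$ be the orthogonal projection onto a subspace of least dimension that $\varepsilon$-contains $A_i(S,t,n)$. Neither $M$ nor $Q$ is random.

Since $|\cdot|\le\|\cdot\|$, we have $|(1-Q)M\xi^{(l)}|<2\varepsilon$ with probability tending to $1$. This quantity is also bounded by a constant independent of $i$. Property 1 therefore gives
$$\frac{|\operatorname{Tr}((1-Q)M)|}{N_i}=\Big|\sum_{l\le n}\mathbb E\langle(1-Q)M\xi^{(l)},\xi^{(l)}\rangle\Big|\le2n\varepsilon+o(1).$$
By Cauchy–Schwarz, $|\operatorname{Tr}(QM)|^2\le\operatorname{rank}(Q)\operatorname{Tr}(M^*M)$. Combining these two estimates with (3),
$$\Big|\sum_{k\le n}y_k(e,k)\Big|\le2n\varepsilon+\Big(\liminf_i\frac{d_\varepsilon(A_i(S,t,n))}{N_i}\Big)^{1/2}\Big(\sum_{k\le n}\|y_k\|_2^2\Big)^{1/2}.$$
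Take the infimum over $t$, use (1), and let $\varepsilon\to0$. This proves (4). ∎

### Proof of (c)

Put $n=\dim V$. Then $\ell^p(\Gamma,V)$ is isomorphic to $\ell^p(\Gamma\times\{1,\dots,n\})$, whose lower dimension is at least $n$ by (b). It has a generating sequence with only $n$ nonzero terms. For such a sequence, every set $A_i$ in (1) lies in a space of dimension at most $nN_i$. So the upper dimension is at most $n$. ∎

### Proof of (d)

By (b), it remains to show that $\dim_\Sigma H\le\tau$ when $\tau=\sum_k\|h_k\|_2^2$ is finite. The projection $P$ commutes with $\Gamma$, so $S=(h_k)$ generates $H$. Fix $\varepsilon\in(0,1)$. For all large $n$ and $E$,
$$\sum_{k\le n}\|h_k-\mathbf 1_{E\times\{1,\dots,n\}}h_k\|_2^2<\varepsilon^4.$$
Put $h=(h_k)_{k\le n}$, $a=(c_lh_k)_{k,l\le n}$ and $M=\sigma_i(a)$. Since $P(\mathbf 1_{E\times\{1,\dots,n\}}h_k)=(ah)_k$, we get $\|h-ah\|<\varepsilon^2$. So at a sufficiently fine level $t$, every $v=Th\in A_i(S,t,n)$ satisfies $|v-Mv|<2\varepsilon^2$.

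Let $W$ be the span of the eigenvectors of $(1-M)^*(1-M)$ with eigenvalue at most $\varepsilon^2$. Then $\operatorname{dist}(v,W)\le|v-Mv|/\varepsilon<2\varepsilon$. Also $|Mw|\ge(1-\varepsilon)|w|$ for $w\in W$. Hence, by (3),
$$d_{2\varepsilon}(A_i(S,t,n))\le\dim W\le\frac{\operatorname{Tr}(M^*M)}{(1-\varepsilon)^2}\le\frac{\tau+o(1)}{(1-\varepsilon)^2}\,N_i.$$
Let $n\to\infty$ and then $\varepsilon\to0$ in (1). ∎

This completes the proof of the Theorem.

*Remark.* The non-isomorphism statement by itself holds for every group, by the usual trace argument. Let $p<\infty$, and let $A:\ell^p(\Gamma)^n\to\ell^p(\Gamma)^{n'}$ and $B:\ell^p(\Gamma)^{n'}\to\ell^p(\Gamma)^n$ be bounded and equivariant. Expanding in the unconditional basis of point masses gives the absolutely convergent sum
$$\sum_k(BA\mathbf 1_{e,k})(e,k)=\sum_{k,l,g}(A\mathbf 1_{e,k})(g,l)\,(B\mathbf 1_{e,l})(g^{-1},k).$$
The right side is symmetric in $A$ and $B$. If $B=A^{-1}$, then $n=n'$.

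## 5. Complements for $p\ge2$

Nothing in this section is used above. Besides the Theorem, [H1] lists two further properties: superadditivity under direct sums for $2\le p<\infty$ (Corollary 4.8), and subadditivity under exact sequences for every model (Proposition 4.2). We reprove the first and show that the second is false in the generality stated. Our counterexample has $p=\infty$, and we make no claim about subadditivity for finite $p$. We also show that (c) fails for $p>2$. I have not found parts 2 and 3 below in the literature.

**Proposition 2.** *Let $\Sigma$ be a standard model of exponent $p\in[2,\infty]$. In (C), left multiplication may replace conjugation.*

1. *$\dim_\Sigma(X\oplus Y)\ge\dim_\Sigma X+\underline{\dim}_\Sigma Y$ and $\underline{\dim}_\Sigma(X\oplus Y)\ge\underline{\dim}_\Sigma X+\underline{\dim}_\Sigma Y$.*
2. *If $\Gamma$ is infinite and $2<p<\infty$, then $\dim_\Sigma\ell^p(\Gamma)^n=0$.*
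3. *Let $\Sigma$ be the shift action of $\mathbb Z$ on the spaces $\ell^\infty(\mathbb Z/d)$. There are representations $Y\subset X$ with $\dim_\Sigma X=2$, $\dim_\Sigma Y\le1$ and $\dim_\Sigma(X/Y)=0$.*

Rescaling the norm of $V_i$ does not change the dimension. From now on we use the norms on $\mathbb C^d$ and $M_d(\mathbb C)$ given by normalized counting measure and normalized trace, so that $\|v\|_2\le\|v\|_p\le\|v\|_\infty$.

The next lemma is due to Kashin [K] for vectors and to Szarek and Tomczak-Jaegermann [ST] for matrices. We include a proof by the standard random subspace method.

**Lemma 3.** *For each $\kappa>0$ there is $C$ with the following property. If $V$ is $\mathbb C^d$ or $M_d(\mathbb C)$, and $N=\dim V$, then some subspace $Z$ with $\dim Z\le\kappa N+1$ satisfies $\operatorname{dist}_\infty(v,Z)\le C\|v\|_2$ for all $v\in V$.*

*Proof.* We may assume that $k=\lceil\kappa N\rceil<N$. Choose $r\in(0,1)$ with $r^{2\kappa}\le1/4$. For a small $\eta>0$, put
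$$K=\{v:\|v\|_2=1,\ \|v\|_1\le\eta\}.$$
Discard the entries, or singular values, of size at most $r/4$. This moves each $v\in K$ by at most $r/4$, to an element of the $\|\cdot\|_2$-unit ball with support size, or rank, at most $s=\lfloor4\eta d/r\rfloor$.

A unit ball of complex dimension $q$ has an $\epsilon$-net with at most $(3/\epsilon)^{2q}$ points, for $\epsilon<1$. So the elements just obtained have an $r/4$-net with at most $\binom ds(12/r)^{2s}$ points in the vector case. In the matrix case $(24/r)^{4sd}$ points suffice: factor each matrix as a $d\times s$ contraction times an $s\times d$ matrix of the same Hilbert–Schmidt norm, and take an $r/8$-net for each factor. If $\eta$ is small in terms of $r$ alone, both bounds are at most $2^N$. Then $K$ contains an $r$-net with at most $2^N$ points.

Let $\Pi$ be a uniformly random orthogonal projection of rank $k$ on $V$. For a unit vector $v$, the variable $\|\Pi v\|_2^2$ has the $\operatorname{Beta}(k,N-k)$ law. Hence
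$$\mathbb P(\|\Pi v\|_2\le r)\le\tbinom{N-1}{k}r^{2k}<2^{-N}.$$
So some $\Pi$ satisfies $\|\Pi v\|_2>r$ on the whole net, and its kernel misses $K$. Let $Z$ be its range. Then $\|u\|_2\le\|u\|_1/\eta$ on $Z^\perp$. By duality,
$$\operatorname{dist}_\infty(v,Z)=\sup\{|\langle v,u\rangle|:u\in Z^\perp,\ \|u\|_1\le1\}\le\|v\|_2/\eta.\qquad∎$$

If $W$ $(\varepsilon/C)$-contains $A\subset V_i^n$ for $\|\cdot\|_2$, then $W+Z^n$ $\varepsilon$-contains $A$ for $\|\cdot\|_p$. For fixed $n$ we can take $\kappa$ arbitrarily small. Therefore, *for $p\ge2$, we may compute $d_\varepsilon$ in (1) using $\|\cdot\|_2$*, with the microstates unchanged. We do so below.

*Proof of Proposition 2(1).* We use a form of Voiculescu's splitting argument [V, Lemma 8.5]. Let $W$ be a subspace of a sum of two Euclidean spaces, with coordinate projections $P_1,P_2$. Suppose $W$ $\varepsilon$-contains $(A\oplus0)\cup(0\oplus B)$.

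Diagonalize the form $\|P_1w\|_2^2$ on $W$. This gives a splitting $W=W_1\oplus W_2$, orthogonal for both forms $\|P_jw\|_2^2$, with $\|P_1w\|_2\ge\|P_2w\|_2$ on $W_1$ and the reverse inequality on $W_2$. If $w=w_1+w_2$ is within $\varepsilon$ of $(v,0)$, then
$$\|P_1w_2\|_2\le\|P_2w_2\|_2\le\|P_2w\|_2<\varepsilon.$$
So $P_1W_1$ $2\varepsilon$-contains $A$, and likewise $P_2W_2$ $2\varepsilon$-contains $B$. Thus $\dim W\ge d_{2\varepsilon}(A)+d_{2\varepsilon}(B)$.

Now interleave generating sequences of $X$ and $Y$. A microstate of either summand, extended by zero, gives a microstate of $X\oplus Y$. Both inequalities follow from (1). ∎

*Proof of Proposition 2(2).* Use the generators $\mathbf 1_{e,k}$, $k\le n$. Let $T$ be a microstate at level $(F,m,\delta)$. Averaging over independent signs,
$$\sum_{g\in F}\|T\mathbf 1_{g,k}\|_2^2=\mathbb E\Big\|T\sum_{g\in F}\pm\mathbf 1_{g,k}\Big\|_2^2\le|F|^{2/p}.$$
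Since $\sigma_i(g)$ preserves $\|\cdot\|_2$, it follows that $\|T\mathbf 1_{e,k}\|_2\le\delta+|F|^{1/p-1/2}$. So at fine levels the zero subspace $\varepsilon$-contains the sets $A_i$. ∎

*Proof of Proposition 2(3).* The example rests on an uncertainty principle between linear and quadratic phases. Write $\Gamma=\langle s\rangle$ and $u_{\alpha,\beta}(k)=\exp(\mathrm i(\alpha k^2+\beta k))$. For $\alpha\in\{0,1\}$, let $X_\alpha$ be the completion of $\mathbb C\Gamma$ in the norm
$$\Big\|\sum_ka_ks^k\Big\|_{X_\alpha}=\sup_{\beta\in\mathbb R}\Big|\sum_ka_ku_{\alpha,\beta}(k)\Big|.$$
Every translate or reflection of $u_{\alpha,\beta}$ is a unimodular multiple of some $u_{\alpha,\beta'}$. So $\Gamma$ acts isometrically. Let $X=X_0\oplus X_1$, and let $Y$ be the closed invariant subspace generated by $(1,1)$. Counting generators gives $\dim_\Sigma Y\le1$ and $\dim_\Sigma X\le2$.

*The dimension of $X$.* For $0\le j<d$, put $\psi(j)=\min(1,\,j/\sqrt d,\,(d-j)/\sqrt d)$ and
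$$(T_\beta a)(j)=\psi(j)\sum_ka_ku_{\alpha,\beta}(j-k).$$
Then $T_\beta:X_\alpha\to\ell^\infty(\mathbb Z/d)$ is a contraction, and $\|T_\beta s^k-\sigma_d(s^k)T_\beta1\|_\infty\le2|k|/\sqrt d$. So, at any fixed level, all $T_\beta$ are microstates once $d$ is large.

For $\beta=2\pi l/d$, $0\le l<d$, the vectors $T_\beta1=\psi u_{\alpha,\beta}$ are uniformly $o(1)$-close in $\|\cdot\|_2$ to an orthonormal basis. A subspace that $\varepsilon$-contains an orthonormal basis has dimension at least $(1-\varepsilon^2)d$, as one sees by taking the trace of its projection. Hence $\underline{\dim}_\Sigma X_\alpha\ge1$. By part 1, $\dim_\Sigma X=2$.

*The dimension of $X/Y$.* The quotient is generated by $z=[(1,0)]=-[(0,1)]$, and $\|az\|\le\|a\|_{X_\alpha}$ for both values of $\alpha$. Let $T$ be a microstate at a level with $s,\dots,s^L\in F$. Fix a coordinate $j$, and put $f_k=T(s^kz)(j)$ for $1\le k\le L$. Then $|\sum_ka_kf_k|\le\|a\|_{X_\alpha}$ for all $a=\sum_{k=1}^La_ks^k$.

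The case $\alpha=1$ and Hahn–Banach place $f$ in the closed absolutely convex hull of the sequences $(u_{1,\beta}(k))_{k=1}^L$. The case $\alpha=0$, with $a_k=\bar f_k$, then gives
$$\sum_{k=1}^L|f_k|^2\le\Big\|\sum_{k=1}^L\bar f_ks^k\Big\|_{X_0}\le\omega_L,\qquad\text{where }\omega_L=\sup_\beta\Big|\sum_{k=1}^Lu_{1,\beta}(k)\Big|.$$
Weyl differencing gives $\omega_L^2\le L+2\sum_{h=1}^L\min(L,1/|\sin h|)$. This is $o(L^2)$, because the integers are equidistributed modulo $\pi$.

Averaging over $j$, we find $k\le L$ with $\|T(s^kz)\|_2^2\le\omega_L/L$. Therefore $\|Tz\|_2\le\delta+(\omega_L/L)^{1/2}$. This bound tends to $0$ as the level becomes finer, so $\dim_\Sigma(X/Y)=0$. ∎
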